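# A short proof that distinct standard modules over finite type KLR algebras have no homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleshchev and Steinberg proved that there are no non-zero homomorphisms between distinct standard modules over a Khovanov–Lauda–Rouquier algebra of finite type. We give a short elementary proof, uniform in the type, the convex order and the ground field. It applies one lemma twice, and that lemma follows directly from the defining relations. The theorem of Kashiwara and Park on affinizations, on which the original proof rests, is not needed.

## 1. Introduction

Fix a field $k$, a finite root system and a convex order on its positive roots. For $\alpha\in Q^+$, let $H_\alpha$ be the KLR algebra over $k$. Its standard modules $\Delta(\lambda)$ are indexed by the set $\mathrm{KP}(\alpha)$ of Kostant partitions. These are the sequences $\lambda=(\lambda_1\ge\dots\ge\lambda_l)$ of positive roots with sum $\alpha$. Throughout, $\operatorname{Hom}$ includes homomorphisms of all degrees.

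**Theorem 1** (Kleshchev–Steinberg [KS, Theorem A]). *If $\lambda,\mu\in\mathrm{KP}(\alpha)$ and $\lambda\ne\mu$, then*
$$\operatorname{Hom}_{H_\alpha}(\Delta(\lambda),\Delta(\mu))=0 .$$

### Previous work

The proof in [KS, §3] has two parts.

The first part assumes that, for each positive root $\beta$, the root module $\Delta(\beta)$ is free of finite rank over each subalgebra $k[x_r]$. It deduces the theorem from a growth estimate, a combinatorial lemma comparing the blocks of $\lambda$ and $\mu$, and a leading-term computation.

The second part proves the freeness. It uses the centre of $H_\beta$, the endomorphism algebra of $\Delta(\beta)$, and the theorem of Kashiwara and Park that root modules are affinizations [KP, Proposition 3.5]. An elementary replacement for this part is given in [KS] for simply laced types only.

I know of no other published proof. One could also approach the theorem by combining the injectivity of renormalized R-matrices [Mu] with the comparison of induction and coinduction [LV]. That route again needs to know that root modules are affinizations.

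### What is new

We prove the following statement directly from the relations and the basis theorem. The notation is standard and is recalled in §2.

Call a finitely generated graded $H_\beta$-module $D$ *admissible* if:

* **(a)** $D$ has an injective homogeneous endomorphism of positive degree;
* **(b)** whenever $\beta=\gamma+\eta$ with $\gamma,\eta\in Q^+\setminus\{0\}$, we have $1_{\gamma,\eta}D=0$ or $1_{\eta,\gamma}D=0$.

**Theorem 2.** *The following hold for KLR algebras of any symmetrizable type over any field.*

1. *An admissible module is free over each subalgebra $k[x_r]$.*
2. *Let $\mu=(\mu_1,\dots,\mu_m)$ be a sequence in $Q^+\setminus\{0\}$, and let $D_b$ be an admissible $H_{\mu_b}$-module for each $b$. Then $1_\mu N\neq0$ for every non-zero submodule $N$ of $D_1\circ\dots\circ D_m$.*

The proof is in §3. Root modules are admissible, and part 2 makes the usual triangularity of standard modules work in both directions. This gives Theorem 1 in §4.

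The main new step is the short proof of part 1, which replaces the whole second part of the proof in [KS], including the appeal to [KP]. The lemma behind it also proves part 2, so the growth estimate and the block-comparison lemma are not needed either. We use no result of [KS], [KP] or [Mu], and no description of a centre or an endomorphism algebra.

Two tools are borrowed. The intertwiners $\varphi_r$ are standard, and Lemma 3 is a form of the known formula for $\varphi_{w^{-1}}\varphi_w$ in [KKK, Lemma 1.5]; we prove it in full. The passage to a leading term in part 2 is as in [KS].

## 2. Notation and the basis theorem

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix, and let $Q^+$ be the monoid generated by the simple roots $\alpha_i$. The *weight* of a word $\mathbf i=i_1\cdots i_n$ is $\alpha_{i_1}+\dots+\alpha_{i_n}$. Let $I^\alpha$ be the set of words of weight $\alpha$, and put $n=\operatorname{ht}\alpha$. The group $S_n$ acts on words by $(w\mathbf i)_{w(r)}=i_r$, and on $k[x]=k[x_1,\dots,x_n]$ by $wx_r=x_{w(r)}$. Write $s_r=(r\;\,r{+}1)$.

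The algebra $H_\alpha$ of [KL, R] is generated by:

* orthogonal idempotents $1_{\mathbf i}$ for $\mathbf i\in I^\alpha$, with sum $1$;
* elements $x_1,\dots,x_n$, which commute with each other and with the $1_{\mathbf i}$;
* elements $\tau_1,\dots,\tau_{n-1}$.

Apart from the braid-type relations, which we do not need explicitly, the remaining relations are
$$
\begin{aligned}
\tau_r1_{\mathbf i}&=1_{s_r\mathbf i}\tau_r,\\
(x_t\tau_r-\tau_rx_{s_r(t)})1_{\mathbf i}&=\delta_{i_r,i_{r+1}}(\delta_{t,r+1}-\delta_{t,r})1_{\mathbf i},\\
\tau_r^21_{\mathbf i}&=Q_{i_ri_{r+1}}(x_r,x_{r+1})1_{\mathbf i}.
\end{aligned}
$$
In the conventions of [BKM, KS], we have $Q_{ii}=0$, $Q_{ij}=1$ if $c_{ij}=0$, and $Q_{ij}(X,Y)=\pm(X^{-c_{ij}}-Y^{-c_{ji}})$ if $c_{ij}<0$.

Put $q_{ij}=Q_{ij}+\delta_{ij}$. The only property of these polynomials that we use is:
$$
q_{ij}(X,0)\text{ and }q_{ij}(0,X)\text{ are non-zero scalar multiples of powers of }X. \tag{1}
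$$
This also holds for the general parameters in any symmetrizable type. There, for $i\neq j$, the polynomial $Q_{ij}(X,Y)$ is weighted homogeneous, and the coefficients of $X^{-c_{ij}}$ and $Y^{-c_{ji}}$ are non-zero.

The algebra $H_\alpha$ is graded, and each $x_r1_{\mathbf i}$ has positive degree. Define $\tau_w$ using a fixed reduced expression for each $w\in S_n$. The basis theorem [KL, R] says that the elements $x_1^{a_1}\cdots x_n^{a_n}\tau_w1_{\mathbf i}$ form a basis of $H_\alpha$. Hence a finitely generated graded $H_\alpha$-module is bounded below in degree and is Noetherian over $k[x]$.

Let $\mu=(\mu_1,\dots,\mu_m)$ be a sequence in $Q^+$ with sum $\alpha$. Let $I^\mu$ be the set of concatenations $\mathbf i^1\cdots\mathbf i^m$ with $\mathbf i^b\in I^{\mu_b}$, and put $1_\mu=\sum_{\mathbf i\in I^\mu}1_{\mathbf i}$. Divide $\{1,\dots,n\}$ into consecutive *blocks* of sizes $\operatorname{ht}\mu_1,\dots,\operatorname{ht}\mu_m$. Let $S^\mu$ be the set of permutations that are increasing on each block.

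For $H_{\mu_b}$-modules $D_b$, put $V=D_1\otimes\dots\otimes D_m$. The basis theorem and the relations give the usual description of the induced module:
$$
D_1\circ\dots\circ D_m:=H_\alpha1_\mu\otimes_{H_{\mu_1}\otimes\dots\otimes H_{\mu_m}}V=\bigoplus_{w\in S^\mu}\tau_w\otimes V. \tag{2}
$$
Each summand is a copy of $V$. For $w\in S^\mu$, $v\in V$ and $f\in k[x]$, we have
$$
1_{\mathbf i}(\tau_w\otimes v)=\tau_w\otimes1_{w^{-1}\mathbf i}\,v,
\qquad
f(\tau_w\otimes v)\in\tau_w\otimes(w^{-1}f)v+\sum_{\substack{w'\in S^\mu\\ \ell(w')<\ell(w)}}\tau_{w'}\otimes V. \tag{3}
$$
Here $1_{\mathbf j}V=0$ for $\mathbf j\notin I^\mu$.

We call $\mathbf i$ a *word of* a module $N$ if $1_{\mathbf i}N\ne0$. By (2) and (3), the words of $D_1\circ\dots\circ D_m$ are exactly the shuffles of words of the $D_b$.

## 3. Proof of Theorem 2

For $w\in S_n$ and $\mathbf i\in I^\alpha$, define a product over the inversions of $w$:
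$$
F_{w,\mathbf i}=\prod_{r<s,\ w(r)>w(s)}q_{i_ri_s}(x_r,x_s)\ \in k[x].
$$

**Lemma 3.** *Let $N$ be any $H_\alpha$-module. If $1_{w\mathbf i}N=0$, then $F_{w,\mathbf i}\,1_{\mathbf i}N=0$.*

*Proof.* Define $\varphi_r\in H_\alpha$ by
$$
\varphi_r1_{\mathbf i}=\begin{cases}\tau_r1_{\mathbf i}&\text{if }i_r\ne i_{r+1},\\ \bigl(1+(x_r-x_{r+1})\tau_r\bigr)1_{\mathbf i}&\text{if }i_r=i_{r+1}.\end{cases}
$$
Then
$$
\varphi_r1_{\mathbf i}=1_{s_r\mathbf i}\varphi_r,\qquad \varphi_rx_t=x_{s_r(t)}\varphi_r,\qquad \varphi_r^21_{\mathbf i}=q_{i_ri_{r+1}}(x_r,x_{r+1})1_{\mathbf i}.
$$
On words with $i_r\ne i_{r+1}$, these are defining relations. On words with $i_r=i_{r+1}$, they follow by substituting $\tau_rx_r=x_{r+1}\tau_r-1$, $\tau_rx_{r+1}=x_r\tau_r+1$ and $\tau_r^2=0$.

We induct on $\ell(w)$, the case $w=1$ being trivial. Choose $r$ with $w(r)>w(r+1)$, and put $F'=F_{ws_r,\,s_r\mathbf i}$. The inversions of $w$ are $(r,r+1)$ and the images under $s_r$ of the inversions of $ws_r$. Therefore
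$$
F_{w,\mathbf i}1_{\mathbf i}=(s_rF')\,\varphi_r^2\,1_{\mathbf i}=\varphi_r\,F'1_{s_r\mathbf i}\,\varphi_r .
$$
By induction, $F'1_{s_r\mathbf i}$ annihilates $N$. ∎

**Proof of part 1.** Let $D$ be an admissible $H_\beta$-module, let $n=\operatorname{ht}\beta$, and let $\mathbf i$ be a word of $D$. Choose a subset $S\subseteq\{1,\dots,n\}$ that is maximal subject to
$$
U:=\{v\in1_{\mathbf i}D:\ x_rv=0\text{ for all }r\in S\}\neq0 .
$$
By maximality, each $x_s$ with $s\notin S$ maps $U$ injectively into itself. We claim that $S=\varnothing$.

Suppose that $S=\{1,\dots,n\}$. Since $D$ is Noetherian over $k[x]$, the graded space $U$ is then finite-dimensional. But $U$ is stable under the endomorphism in (a), which is injective and raises degrees. This is impossible.

Suppose that $S$ is proper and non-empty. Put $\gamma=\sum_{r\in S}\alpha_{i_r}$ and $\eta=\beta-\gamma$. Let $w$ be the permutation that moves the positions in $S$ to the front and is increasing on $S$ and on its complement. Every inversion of $w$ has exactly one member in $S$. By (1), $F_{w,\mathbf i}$ therefore acts on $U$ as a non-zero scalar times a monomial in the $x_s$ with $s\notin S$. So $F_{w,\mathbf i}U\ne0$, and Lemma 3 gives $1_{w\mathbf i}D\ne0$. Thus $1_{\gamma,\eta}D\ne0$. Moving $S$ to the back instead gives $1_{\eta,\gamma}D\ne0$. This contradicts (b).

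Hence $S=\varnothing$, and every $x_r$ is injective on $U=1_{\mathbf i}D$. This space is bounded below in degree, and $x_r$ acts on it homogeneously with positive degree. So any homogeneous lift of a homogeneous basis of $U/x_rU$ is a $k[x_r]$-basis of $U$. Summing over $\mathbf i$ shows that $D$ is free over $k[x_r]$. ∎

**Proof of part 2.** Choose a word $\mathbf i$ of $N$ and a non-zero $y\in1_{\mathbf i}N$. Write $y=\sum_{w\in S^\mu}\tau_w\otimes v_w$ as in (2), and take $u$ of maximal length with $v_u\ne0$. By (3), we have $u^{-1}\mathbf i\in I^\mu$. So by Lemma 3 it suffices to show that $Fy\ne0$, where $F=F_{u^{-1},\mathbf i}$.

By (3), the $\tau_u$-component of $Fy$ is $(u^{-1}F)v_u$. The polynomial $u^{-1}F$ is a product of non-zero polynomials $q_{ij}(x_a,x_b)$ with $a>b$ and $u(a)<u(b)$. Since $u$ is increasing on each block, $a$ and $b$ lie in different blocks. So $x_a$ and $x_b$ act through different tensor factors of $V$, and part 1 shows that $V$ is free over $k[x_a,x_b]$. Every factor of $u^{-1}F$ is therefore injective on $V$. Hence $(u^{-1}F)v_u\ne0$. ∎

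## 4. Proof of Theorem 1

We return to finite type. We use three published facts from the construction of standard modules. All three precede [KS] and belong to the theory assumed there. For a positive root $\beta$, let $L(\beta)$ be the cuspidal simple module.

* **Convexity** [BKM, Lemma 2.4]. Let $\beta,\beta_1,\dots,\beta_p,\gamma_1,\dots,\gamma_{p'}$ be positive roots with $\beta_a\le\beta\le\gamma_b$ for all $a,b$. If $\sum_a\beta_a=\sum_b\gamma_b$, then $p=p'$ and all these roots equal $\beta$.

* **Cuspidality** ([McN, §3], in the conventions of [BKM, §2]). If $1_{\gamma,\eta}L(\beta)\ne0$, then $\gamma$ is a sum of positive roots $\le\beta$, and $\eta$ is a sum of positive roots $\ge\beta$.

* **Construction** [BKM, §3]. The root module $\Delta(\beta)$ is finitely generated and graded. It has an injective homogeneous endomorphism $z$ of positive degree with cokernel $L(\beta)$. For $\lambda\in\mathrm{KP}(\alpha)$, the module $\Delta(\lambda)$ is, up to degree shift, a direct summand of
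$$M(\lambda):=\Delta(\lambda_1)\circ\dots\circ\Delta(\lambda_l).$$

**Root modules are admissible.** Property (a) is part of the construction.

If $1_{\mathbf i}L(\beta)=0$, then $1_{\mathbf i}\Delta(\beta)=z1_{\mathbf i}\Delta(\beta)$, and this space is zero because degrees are bounded below. So the cuspidality statement also holds for $\Delta(\beta)$.

If (b) failed, some $\gamma$ with $0<\operatorname{ht}\gamma<\operatorname{ht}\beta$ would be both a sum of positive roots $\le\beta$ and a sum of positive roots $\ge\beta$. By convexity it would be an integer multiple of $\beta$, which is impossible.

The next lemma is the usual triangularity (cf. [McN, Lemma 3.3]). We include its proof for completeness.

**Lemma 4.** *If $\lambda,\nu\in\mathrm{KP}(\alpha)$ and $1_\nu M(\lambda)\ne0$, then $\nu\le_{\rm lex}\lambda$.*

*Proof.* We induct on $\operatorname{ht}\alpha$, and may assume that $\alpha\neq0$ and $\nu_1\ge\lambda_1$. Some $\mathbf j\in I^\nu$ is a shuffle of words $\mathbf j^b$ of the modules $\Delta(\lambda_b)$. Its prefix of weight $\nu_1$ is a shuffle of prefixes of the $\mathbf j^b$.

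By cuspidality, the weight of the prefix of $\mathbf j^b$ is a sum of positive roots $\le\lambda_b\le\lambda_1$. These weights add up to the root $\nu_1\ge\lambda_1$. By convexity, only one root occurs in total, and it equals $\nu_1=\lambda_1$.

So the prefix of $\mathbf j$ is one whole word $\mathbf j^b$, with $\lambda_b=\lambda_1$. Delete it and apply induction to $(\nu_2,\nu_3,\dots)$ and $(\lambda_2,\lambda_3,\dots)$. ∎

**Proof of Theorem 1.** A non-zero homomorphism $\Delta(\lambda)\to\Delta(\mu)$ gives a non-zero homomorphism $M(\lambda)\to M(\mu)$. Let $N$ be its image.

The module $M(\lambda)$ is generated by $1_\lambda M(\lambda)$, so $1_\lambda N\ne0$. Since $N$ is a submodule of $M(\mu)$, we get $1_\lambda M(\mu)\ne0$.

By part 2 of Theorem 2, $1_\mu N\ne0$. Since $N$ is a quotient of $M(\lambda)$, we get $1_\mu M(\lambda)\ne0$.

Lemma 4 now gives $\lambda\le_{\rm lex}\mu\le_{\rm lex}\lambda$, so $\lambda=\mu$. ∎

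## 5. Two by-products

The argument gives more than Theorem 1. Recall that the simple graded modules are, up to shift, the heads $L(\nu)$ of the $\Delta(\nu)$. Every composition factor $L(\nu)$ of $\Delta(\mu)$ satisfies $\nu\le_{\rm lex}\mu$ [BKM, §3].

**Corollary 5.** *Every non-zero graded submodule $N$ of $\Delta(\mu)$ has a shift of $L(\mu)$ as a composition factor.*

*Proof.* By Theorem 2, there is a non-zero homogeneous $y\in1_\mu N$. A simple graded quotient of $H_\alpha y$ is a shift of some $L(\nu)$, and $1_\mu L(\nu)\ne0$. Hence $1_\mu M(\nu)\ne0$, so $\mu\le_{\rm lex}\nu$ by Lemma 4. Since also $\nu\le_{\rm lex}\mu$, we have $\nu=\mu$. ∎

Kleshchev and Steinberg remark that their freeness hypothesis is probably true beyond finite type [KS, §3.1]. In any symmetrizable type, part 1 of Theorem 2 proves it for every admissible module whose endomorphism in (a) has finite-dimensional cokernel. Indeed, the graded pieces of such a module have bounded dimension, so its rank over $k[x_r]$ is finite.
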